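\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eis}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Universal and stable cold spots]{Polarization of lattices: Universal cold spots of the Coxeter--Todd lattice and a criterion for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cold spot of a lattice $L$ is a minimizer of $z\mapsto\sum_{x\in L}e^{-\alpha\|x-z\|^2}$. Bachoc, Moustrou, Vallentin, and Zimmermann proved that a deep hole is a cold spot for all large $\alpha$ if it is unique up to symmetry and its shells are spherical $2$-designs. They asked whether, in their examples, this holds for every $\alpha>0$.

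We prove that it does for the Coxeter--Todd lattice. We also show that it fails for an $18$-dimensional lattice which satisfies their hypotheses. For large $\alpha$ we replace both hypotheses by a necessary and sufficient condition, valid for all lattices. As a consequence, the cold spots of the Leech lattice tend to the deep holes of type $E_8^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an $n$-dimensional lattice $L\subseteq\R^n$ and the Gaussian $f_\alpha(r)=e^{-\alpha r}$, put
\[
p(f_\alpha,L,z)=\sum_{x\in L}e^{-\alpha\|x-z\|^2},\qquad \mathcal P(f_\alpha,L)=\min_{z\in\R^n}p(f_\alpha,L,z).
\]
The minimum is the \emph{polarization} of $L$, and the points attaining it are its \emph{cold spots}. Following \cite{BMVZ}, a point is a \emph{stable} cold spot if it is a cold spot for all large $\alpha$, and a \emph{universal} cold spot if it is one for all $\alpha>0$.

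\subsection{Deep holes and cold spots}

A \emph{deep hole} is a point whose distance from $L$ equals the covering radius $\mu=\mu(L)$. Baernstein \cite{Bae} showed that the deep holes of the hexagonal lattice are universal cold spots. For general planar lattices, the critical points were recently classified by Chen, Long, and Zhang \cite{CLZ}. In every dimension, cold spots approach deep holes as $\alpha\to\infty$, by work of B\'etermin and Petrache \cite{BP}.

Bachoc, Moustrou, Vallentin, and Zimmermann related stability to the \emph{inhomogeneous shells} $L(c,r)=\{x\in L:\|x-c\|=r\}$. Their main theorem \cite[Theorem 1.2]{BMVZ} says that a deep hole $c$ is a stable cold spot provided that
\begin{enumerate}
\item[(H1)] all deep holes are equivalent under affine isometries of $L$, and
\item[(H2)] every nonempty shell around $c$ is a spherical $2$-design.
\end{enumerate}
They apply it to several lattices, among them the Coxeter--Todd lattice $K_{12}$, and ask in \cite[Section 1.6]{BMVZ} whether the resulting cold spots are universal.

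\subsection{Summary of the main results}

Our main result, proved in Section~\ref{sec:K12}, answers this question for $K_{12}$. We scale $K_{12}$ so that its shortest vectors have length $2$, and write $A,B,C$ for the cubic theta functions of Appendix~\ref{app}.

\begin{theorem}\label{thm:K12}
For every $\alpha>0$ the cold spots of $K_{12}$ are exactly its deep holes, and $\mathcal P(f_\alpha,K_{12})=A(e^{-2\alpha})^2\,C(e^{-2\alpha})^4$.
\end{theorem}

Any proof has to use more than (H1) and (H2), as we see in Section~\ref{sec:18}.

\begin{theorem}\label{thm:18}
There is an $18$-dimensional lattice which satisfies \textup{(H1)} and \textup{(H2)} and has no universal cold spot.
\end{theorem}

For stability, neither hypothesis is needed. Call a deep hole $c$ \emph{balanced} if all nonempty shells around it are spherical $1$-designs, that is, have barycenter $c$. Its \emph{profile} is then the function $\pi_c(s)=|L(c,\sqrt s)|$ on $[0,\infty)$.

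If $c$ is not balanced, let $r$ be minimal with $b=\sum_{x\in L(c,r)}(x-c)\ne0$. With $X=L(c,\mu)-c$ and $M=\sum_{x\in X}xx^{\sf T}$, put
\[
s_c=2r^2-\mu^2,\qquad
\delta_c=\begin{cases}|X|-\min_{y}\sum_{x\in X}e^{x\cdot y}&\text{if }r=\mu,\\[2pt] \frac12\,b^{\sf T}M^{-1}b&\text{if }r>\mu.\end{cases}
\]
In this case the profile $\pi_c$ is the function $s\mapsto|L(c,\sqrt s)|$ on $[0,s_c]$, with its value at $s_c$ lowered by $\delta_c$. We say that $c$ \emph{precedes} $c'$ if their profiles differ on their common domain and $\pi_c(s)<\pi_{c'}(s)$ at the first $s$ where they differ.

\begin{theorem}\label{thm:crit}
Let $L$ be any lattice. A point $c$ is a stable cold spot if and only if it is a balanced deep hole which precedes every deep hole except the balanced ones with profile $\pi_c$. In that case these balanced deep holes are the only cold spots for large $\alpha$.
\end{theorem}

The proof is in Section~\ref{sec:crit}. Under (H1), the theorem says that $1$-designs are necessary and sufficient. This covers $A_n^*$ and $D_n^*$, whose stability was left open in \cite{BMVZ}. In Section~\ref{sec:Leech} the same analysis corrects a statement of \cite[Section 5]{BMVZ}.

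\begin{theorem}\label{thm:Leech}
As $\alpha\to\infty$, the cold spots of the Leech lattice tend to the deep holes of type $E_8^3$.
\end{theorem}

\subsection{Open questions}

Our proof of Theorem~\ref{thm:K12} is specific to $K_{12}$, and we do not treat universality for the other lattices of \cite{BMVZ}. We know no analogue of Theorem~\ref{thm:crit} for universal cold spots, nor whether $18$ is the least possible dimension in Theorem~\ref{thm:18}.

\section{Cold spots of the Coxeter--Todd lattice: Proof of Theorem~\ref{thm:K12}}\label{sec:K12}

We regard $K=K_{12}$ as a lattice in $\mathbb C^6$ over $\Eis=\Z[\omega]$, where $\omega=e^{2\pi i/3}$. We write $\theta=\omega-\bar\omega$, $N(v)=\langle v,v\rangle$, and $v\cdot w=2\re\langle v,w\rangle$. The word \emph{norm} refers to $N$, and $K(m)$ is the set of lattice vectors of norm $m$. The \emph{type} of $v\in K$ is the least norm in $v+2K$; it is $0$, $2$, $3$, or $4$. The unitary automorphism group of $K$ is $G$, and $c$ is a deep hole. The classical facts we use are collected in Appendix~\ref{app}.

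Put $\chi_v(z)=e^{2\pi i(\theta^{-1}v)\cdot z}$ and $u(z,t)=\sum_{v\in K}t^{N(v)}\chi_v(z)$. Poisson summation gives
\[
p(f_\alpha,K,z)=\tfrac1{27}(\pi/\alpha)^6\,u(z,t),\qquad t=e^{-2\pi^2/(3\alpha)}.
\]
So we must show that $R(z,t)=u(z,t)/u(c,t)$ exceeds $1$ unless $z$ is a deep hole.

The proof has three ingredients. In Section~\ref{sec:doubling} we bound $R$ at $t$ in terms of $R$ at $t^2$ and $t^4$, by inequalities which are sharp at the deep holes. For $\alpha\le5$ this reduces the problem to rapidly convergent Fourier series, which we estimate in Sections~\ref{sec:fourier} and~\ref{sec:small}. For $\alpha\ge5$ we use a covering argument in Section~\ref{sec:large}.

\subsection{Comparing different values of $\alpha$}\label{sec:doubling}

Fix $0<t<1$ and let $q=t^2$. A dot denotes $q\,\partial/\partial q$. When $A,B,C,\Delta$ appear without an argument, they are evaluated at $q$. Put
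\[
A_1=A(t),\quad A_2=A(-t),\quad A_3=-2A(t^4),\qquad \xi_i=A_i/A,\qquad \sigma=C^3/A^3,
\]
and define $B_i,C_i$ in the same way as $A_i$, using real cube roots. By \eqref{eq:level6},
\begin{equation}\label{eq:param}
B_i=\frac{2B^2}{A(\xi_i+1)},\quad B_i^2=AB(2-\xi_i),\quad C_i=\frac{2C^2}{A(\xi_i-1)},\quad C_i^2=AC(\xi_i+2).
\end{equation}
Hence
\begin{equation}\label{eq:cubic}
4\sigma=(\xi_i-1)^2(\xi_i+2),\qquad 4(1-\sigma)=(\xi_i+1)^2(2-\xi_i).
\end{equation}
The signs of $B_i$ and $C_i$ show that $-2<\xi_3<-1<\xi_2<1<\xi_1<2$. Since $\sigma$ increases with $t$, so does $\xi_1$. Moreover $\xi_2\le0$ for $t\ge t_*=e^{-\pi/\sqrt3}$, because $\sigma=1/2$ at $t_*$. Define
\[
w_i=\frac{\xi_i^2}{(\xi_i+1)(\xi_i+2)},\quad
\kappa=\frac{27A(\xi_2+3)}{4C^3(\xi_1-\xi_2)\xi_1w_1},\quad
\gamma=\frac{4A^2}3\Bigl(\frac{2(\xi_2+2)}{\xi_2+3}-\sigma\Bigr).
\]
Then $w_3<0<w_1$ and $\kappa,\gamma>0$.

\begin{theorem}\label{thm:doubling}
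Let $R_0=R(z,t^2)$, $R_1=R(z,t)$, and $R_3=R(2z,t^4)$.
\begin{enumerate}
\item[(a)] If $R_3\ge1$, then $R_1-1\ge\kappa\bigl(2R_0\dot R_0-\gamma(R_0^2-1)\bigr)$.
\item[(b)] If $t\ge t_*$ and $R_0^2\ge R_3$, then $R_1\ge R_0^2$.
\end{enumerate}
\end{theorem}

Both statements follow by eliminating $X_2$ from the next lemma.

\begin{lemma}\label{lem:three}
Let $h(\xi)=(\xi^2+2\xi-2)/(\xi-1)$, and let $X_i=w_i(R_i-R_0^2)$ for $i=1,3$. There is a real number $X_2$ such that
\[
\sum_{i=1}^3\xi_i(\xi_i+3)X_i\ge0,\qquad \sum_{i=1}^3h(\xi_i)X_i\ge0,\qquad \sum_{i=1}^3\xi_i(\xi_i-1)X_i\ge\frac{54A}{C^3}R_0\dot R_0 .
\]
\end{lemma}

The $\xi_i$ are the three roots of the cubic \eqref{eq:cubic}. So $\sum\xi_i=0$, $\sum\xi_i^2=6$, $\sum(\xi_i\pm1)^{-1}=0$, and $\sum(\xi_i+2)^{-1}=9/(4\sigma)$. Partial fractions then give
\begin{equation}\label{eq:sums}
\sum\xi_iw_i=\frac{18}\sigma-9,\qquad\sum\xi_i^2w_i=27-\frac{36}\sigma,\qquad\sum h(\xi_i)w_i=-\frac6\sigma .
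\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
(a) Multiply the first inequality by $1-\xi_2$ and the third by $\xi_2+3$, and add:
\[
4\sum_{i=1,3}\xi_i(\xi_i-\xi_2)w_i(R_i-R_0^2)\ge\frac{54A(\xi_2+3)}{C^3}R_0\dot R_0 .
\]
The coefficient of $R_3$ is negative, so we may replace $R_3$ by $1$. By \eqref{eq:sums} we have $4\sum\xi_i(\xi_2-\xi_i)w_i=27A(\xi_2+3)\gamma/C^3$, and the claim follows.

(b) The function $h$ is positive on $(-2,0]$ and on $(1,2)$. The function
\[
r(\xi)=\frac{\xi(\xi+3)}{h(\xi)}=\xi+\frac{\xi}{2-2\xi-\xi^2}
\]
increases on $(-2,0]$, so $r(\xi_3)<r(\xi_2)\le0<r(\xi_1)$. Adding $-r(\xi_2)$ times the second inequality to the first gives $\sum h(\xi_i)(r(\xi_i)-r(\xi_2))X_i\ge0$. By assumption $X_3\ge0$, hence $X_1\ge0$.
\end{proof}

It remains to prove Lemma~\ref{lem:three}. We use the classical substitution $(v,v')\mapsto(v+v',v-v')$, which Regev and Stephens-Davidowitz \cite{RS} also applied to Gaussian lattice sums. Let $\phi_k(t)$ be the theta series of a class of type $k$ in $K/2K$, and put
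\[
P_0=\phi_2-\phi_4,\quad P_1=\phi_4+\phi_3,\quad P_2=\phi_4-\phi_3,\quad P_3=(\phi_0-6\phi_2+5\phi_4)/32 .
\]
For a power series $f$ and $j=0,1,2$, let $\Pi_jf$ be the part of $f(t^{1/3})$ with exponents in $j/3+\Z$, except that for $j=0$ we also subtract $f(t)$.

\begin{lemma}\label{lem:P}
We have $P_0=2\Delta$, $\Pi_1P_0=-\frac43AB^3C^2$, and $\Pi_0P_0=16\Delta$. For $i=1,2,3$ and $\xi=\xi_i$,
\[
\frac{P_i}{P_0}=\frac{\xi^2-1}{4(4-\xi^2)},\quad
\frac{\Pi_1P_i}{\Pi_1P_0}=-\frac{(\xi+1)(3\xi+1)}{8(2-\xi)},\quad
\frac{\Pi_0P_i}{\Pi_0P_0}=\frac{(\xi+1)(11\xi-8)}{8(2-\xi)(\xi-1)} .
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the theta series of $K$. Then $\phi_0=\Theta(q^2)$ and
\[
\Theta(\pm t)=\phi_0+378\phi_2\pm2016\phi_3+1701\phi_4.
\]
By \eqref{eq:Theta}, the Hecke operator $T_2$ maps $\Theta$ to $33\Theta+756\Delta$. This means
\[
33\phi_0+378\phi_2+1701\phi_4=33\Theta(q)+756\Delta.
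\]
The sublattice $\sqrt2\,\Eis^6$ of $\Lambda^{(2)}$ is a union of $64$ classes. It has even norms and $36$ minimal vectors, so $\phi_0+18\phi_2+45\phi_4=A^6=\Theta(q)+36\Delta$. Solving these equations gives $P_0=2\Delta$ and $\phi_0+63\phi_4=\Theta(q)$. In particular
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi_2=2t^2+82t^6+320t^8+972t^{10}+\cdots,\\
\phi_3=2t^3+30t^5+162t^7+\cdots,\qquad \phi_4=12t^4+64t^6+\cdots.
\end{gathered}
\end{equation}
It also follows that
\[
2016P_i=\Theta_i-\Theta(q)-756\Delta,\qquad (\Theta_1,\Theta_2,\Theta_3)=\bigl(\Theta(t),\Theta(-t),64\Theta(t^4)\bigr),
\]
and here $\Theta_i=A_i^6-\frac43B_i^3C_i^3$. From \eqref{eq:cubicid} we get
\begin{equation}\label{eq:dissect}
\begin{gathered}
\Pi_0\Theta=\tfrac{224}3C^3(2A^3+C^3),\quad \Pi_1\Theta=252A^2C^4,\quad \Pi_2\Theta=84AC^2(A^3+2C^3),\\
\Pi_0\Delta=8\Delta,\qquad \Pi_2\Delta=-\tfrac23AB^3C^2 .
\end{gathered}
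\end{equation}
The substitution $t\mapsto t^2$ interchanges $\Pi_1$ and $\Pi_2$. This gives $\Pi_jP_0$, and with \eqref{eq:param} and \eqref{eq:cubic} we obtain
\begin{align*}
P_0&=A^6(4-\xi^2)(\xi^2-1)^2/216,\qquad P_i=A^6(\xi^2-1)^3/864,\\
8\,\Pi_1P_i&=A_i^2C_i^4+\tfrac13AC^2(5A^3-8C^3)=\tfrac13A^4C^2(\xi+1)^3(3\xi+1),\\
27\,\Pi_0P_i&=C_i^3(2A_i^3+C_i^3)-C^3(5A^3-2C^3)\\
&=\tfrac18A^6(\xi-1)(\xi+2)(\xi+1)^3(11\xi-8).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Let $U_k$ be the part of $u(z,t)$ coming from vectors of type $k$. Put
\[
F_1=u(z,t),\quad F_2=u(z,-t),\quad F_3=64u(2z,t^4)=64U_0,\quad J=U_2+6U_0,
\]
and write $u=u(z,q)$. The parallelogram law gives
\begin{equation}\label{eq:square}
u^2=\sum_{v,v'\in K}t^{N(v+v')+N(v-v')}\chi_{v+v'}=\sum_k\phi_kU_k=P_0J+\frac12\sum_{i=1}^3P_iF_i .
\end{equation}
The last equality is a linear identity, valid for arbitrary numbers in place of the $\phi_k$.

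For $j=0,1$ let $\Gamma$ run over the nonzero classes of $K^*/K$ with norms in $j/3+\Z$. Then
\begin{equation}\label{eq:Q}
0\le\sum_\Gamma\Bigl|\sum_{x\in\Gamma}q^{N(x)}\chi_x\Bigr|^2=\sum_k(\Pi_j\phi_k)U_k=(\Pi_jP_0)J+\frac12\sum_{i=1}^3(\Pi_jP_i)F_i .
\end{equation}
Indeed, fix $v\in K$. Since $\theta\equiv1\bmod2$, the map $(x,x')\mapsto\theta(x+x')$ sends the pairs with $x-x'=v$ bijectively to the vectors of $v+2K$ which lie outside $\theta K$ and have norm $\equiv j\bmod3$.

Let a prime denote $t\,\partial/\partial t$. Inserting the factor $N(v-v')=N(v)+N(v')-v\cdot v'$ into the double sum in \eqref{eq:square} gives
\begin{equation}\label{eq:D}
2u\dot u\le2u\dot u+\Bigl\|\sum_{v\in K}q^{N(v)}(\operatorname{Im}\chi_v)\,v\Bigr\|^2=P_0'J+\frac12\sum_{i=1}^3P_i'F_i .
\end{equation}
Equality holds at the critical point $z=c$.

Now put
\[
Y_i=\frac{(\xi_i+1)F_i}{4AB^5(4-\xi_i^2)} .
\]
At $z=c$ we have $F_i=A_i^2B_i^4$ by \eqref{eq:hole}, so $Y_i=w_i$ there. Thus $X_i=Y_i-w_iR_0^2$ for $i=1,3$, and we define $X_2$ by the same formula. Eliminating $J$ between \eqref{eq:square} and \eqref{eq:Q}, we get from Lemma~\ref{lem:P}
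\[
\tfrac32AB^5\sum\xi_i(\xi_i+3)Y_i\ge u^2/\Delta,\qquad \tfrac92AB^5\sum h(\xi_i)Y_i\ge-u^2/\Delta .
\]
Since $u^2/\Delta=27AB^5R_0^2/\sigma$, the first two claims follow from \eqref{eq:sums}.

From $\dot\sigma=A^2\sigma(1-\sigma)$ we get $\xi_i'=\frac16A^2(4-\xi_i^2)(\xi_i^2-1)$, hence $(P_i/P_0)'=A^2\xi_iP_i/P_0$. Eliminating $J$ between \eqref{eq:square} and \eqref{eq:D} therefore gives
\[
\Delta A^3B^5\sum\xi_i(\xi_i-1)Y_i\ge2u\dot u-(P_0'/P_0)u^2 .
\]
Subtract $R_0^2$ times the corresponding equality at $c$. The right-hand side becomes $2A^4B^8R_0\dot R_0$, which proves the third claim.
\end{proof}

\subsection{Bounding the Fourier coefficients}\label{sec:fourier}

Let $s_m(z)$ be the average of $\chi_v(z)$ over $K(m)$, and let $d_m(z)=s_m(z)-s_m(c)$. The value $\chi_v(c)$ depends only on $v$ modulo $\theta K$. So \eqref{eq:hole} gives $s_2(c)=s_5(c)=-1/14$ and $s_3(c)=s_4(c)=1/28$.

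\begin{theorem}\label{thm:fourier}
Put $d=d_2(z)$, $\hat d=d_2(2z)$, and $g=d_3+\frac32d$. Then
\begin{gather*}
0\le\hat d\le\min(262d,\,240g),\qquad d_3\le2.4d,\qquad -3g\le d_4\le0.9d,\\
-2d-3g\le d_5\le25d,\qquad -62d\le d_6\le2420d,
\end{gather*}
and $|d_m|\le2420\cdot2^{m-7}d$ for $m\ge7$. Moreover $d>0$ unless $z$ is a deep hole.
\end{theorem}

We derive this from a few inequalities of Delsarte type. Write $\hat s=s_2(2z)$ and $\tilde s=s_2(\theta z)$. Let $s_{6,2}$ and $s_{6,4}$ be the averages of $\chi_v$ over the vectors of norm $6$ and type $2$, respectively $4$, and define $d_{6,k}$ accordingly. The $756$ vectors of $\theta K(2)$ have type $2$, so $s_{6,2}(c)=17/287$ and $s_{6,4}(c)=1/28$.

\begin{lemma}\label{lem:sos}
The following hold for all $z$, with equality at $z=c$:
\begin{align}
1+36s_2+32s_3+12s_4&\ge0,\label{S1}\\
1+10s_2-10s_3-s_5&\ge0,\label{S2}\\
1+9s_2-20s_3+9s_4+s_{6,4}&\ge0,\label{S3}\\
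1+82s_2+160s_3+270s_4+160s_5+82s_{6,2}+\hat s&=756s_2^2,\label{S4}\\
1+41s_2+40s_3-40s_5-41s_{6,2}-\hat s&\ge0,\label{S5}\\
1+2s_2+2\tilde s+\hat s&\ge90s_4-84s_2^2,\label{S6}\\
1+s_2-\tilde s-\hat s&\ge0.\label{S7}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, the expansion in $t$ of \eqref{eq:Q} with $j=1$ begins with $20412\,t^{16/3}$ times the left-hand side of \eqref{S1}.

For \eqref{S2} and \eqref{S3} we average $|\sum_{x\in S_+}\chi_x-\sum_{x\in S_-}\chi_x|^2$ over $G$, for two sets $S_\pm$ lying in one coset of $K$.

In $\Lambda^{(3)}$ take $S_+=\{\omega^ke_j:k=0,1,2,\ 2\le j\le6\}$ and $S_-=-e_1-S_+$. The differences between a point and the other points of its own set have norms $2,3$, with multiplicities $12,2$. For the other set the norms are $2,3,5$, with multiplicities $2,12,1$. The $30$ differences of norm $5$ are congruent modulo $2K$. By \eqref{eq:phi} they are all vectors of norm $5$ in their class, so they average to $s_5$. This gives \eqref{S2}.

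In $\Lambda^{(4)}$ let $S_+$ consist of the vectors $\frac\omega2(\pm1,\dots,\pm1)$ with an even number of minus signs, and $S_-$ of the vectors $\frac{\bar\omega}2(\pm1,\dots,\pm1)$ with an odd number. Within a set the norms are $2,4,6$, with multiplicities $15,15,1$. Across the sets they are $2,3,4$, with multiplicities $6,20,6$. The $64$ differences of norm $6$ are congruent to $2e_1$ modulo $2K$, so they average to $s_{6,4}$. This gives \eqref{S3}.

Again by \eqref{eq:phi}, a vector of norm $2,3,4,5$ is a difference of two minimal vectors in $82,30,10,2$ ways. The only other nonzero differences are the vectors of norm $6$ and type $2$ (two ways) and those of $2K(2)$ (one way). Summing $\chi_{v-v'}$ over $v,v'\in K(2)$ gives \eqref{S4}. Weighting this sum by the positive semidefinite kernel $v\cdot v'=4-N(v-v')$ gives \eqref{S5}.

For \eqref{S6}, the Hermitian matrix $H=\sum_{v\in K(2)}\chi_vvv^*$ has trace $1512s_2$. If $v,v'\in K(2)$ are not proportional, then $|\langle v,v'\rangle|^2$ is $0$ when $N(v-v')=4$ and is $1$ otherwise. Hence
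\[
\tr(H^2)/756=756s_2^2+3(1+2s_2+2\tilde s+\hat s)-270s_4,
\]
and we apply $6\tr(H^2)\ge(\tr H)^2$.

Finally, the left-hand side of \eqref{S7} is the average of $\frac16|\sum_{\zeta^6=1}\zeta\chi_{\zeta v}|^2$ over $K(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Put $\eta=1-\tilde s\ge0$ and $Z=84d^2-10d-90d_4$. Then \eqref{S6} and \eqref{S7} read $2\eta\le\hat d+Z$ and $\hat d\le d+\eta$. Therefore
\[
\hat d\le2d+Z,\qquad \eta\le d+Z .
\]
Combining \eqref{S4} with twice \eqref{S5}, and then using \eqref{S2} and \eqref{S1}, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
\hat d+756d^2&\le272d+240d_3+270d_4+80d_5\\
&\le1072d-560d_3+270d_4\le1702d+480d_4 .
\end{split}
\end{equation}
The two ends give $3\hat d+16Z\le4946d$. With $Z\ge\hat d-2d$ this yields $\hat d\le262d$. Then $32\eta\le16\hat d+16Z\le13\hat d+4946d$, so
\[
0\le\eta\le261d .
\]
In particular $d\ge0$ for every $z$, and so $\hat d\ge0$ as well.

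Since $d\le15/14$, we have $Z\le80d-90d_4$. Together with $Z\ge-d$ this gives $d_4\le0.9d$. Together with \eqref{S1} it gives $\hat d\le352d+240d_3\le240g$, so $g\ge0$. Next, \eqref{S1} reads $d_4\ge d-\frac83g$, so $d_4\ge-3g$. The three upper bounds in \eqref{eq:chain} are nonnegative, which gives in turn
\[
d_5\ge-2d-3g,\qquad d_3\le2.4d,\qquad d_4\ge-3.6d .
\]
Now \eqref{S2} gives $d_5\le25d$, and \eqref{S3} gives $d_{6,4}\ge-48d$. From \eqref{S4},
\[
82d_{6,2}=756d^2-190d-160d_3-270d_4-160d_5-\hat d\ge-5079d .
\]
Hence $d_6\ge-62d$.

For the remaining bounds let $s_v$ be the average of $\chi_v$ over $G$, and let $\ell(v)$ be the least number of minimal vectors with sum $v$. The triangle inequality in $L^2(G)$ gives $1-s_{\theta v}\le\ell(v)^2\eta$. We saw that $\ell(v)\le2$ for $N(v)\le4$, and \eqref{eq:split} gives $\ell(v)\le\frac23N(v)$ by induction.

Let $N(v)=m\ge6$ and write $v=v_0+\theta y$ with $N(v_0)\le4$. Replacing $v_0$ by some $\omega^kv_0$, we may assume $v\cdot v_0\ge0$. Then $\ell(y)\le\frac29(m+4)$, and so $\ell(y)\le\max(2,m-5)$.

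Put $T_x=\frac13(\chi_x+\chi_{\omega x}+\chi_{\bar\omega x})$. This is the mean of three unimodular numbers with product $1$, so it lies in the triangle with vertices $1,\omega,\bar\omega$. Thus $|1-T_x|\le\frac2{\sqrt3}(1-\re T_x)$. Also
\[
1-|T_x|^2=\tfrac23(1-\re T_{\theta x}),\qquad 1-|T_x|^2\le2(1-\re T_x).
\]
The Cauchy--Schwarz inequality for covariances gives
\[
|T_v-T_{v_0}|\le|1-T_{\theta y}|+\bigl(1-|T_{v_0}|^2\bigr)^{1/2}\bigl(1-|T_{\theta y}|^2\bigr)^{1/2}.
\]
Averaging over $G$ and applying Cauchy--Schwarz again, we get
\[
|s_v-s_{v_0}|\le\tfrac2{\sqrt3}\,\ell(y)\bigl(\ell(y)+2\bigr)\eta .
\]
Moreover $s_v(c)=s_{v_0}(c)$ and $|s_{v_0}(z)-s_{v_0}(c)|\le3.6d$. Since $\frac{16}{\sqrt3}\cdot261+3.6<2420$ and $(m-5)(m-3)\le8\cdot2^{m-7}$ for $m\ge7$, the stated bounds follow.

If $d=0$, then all $d_m$ vanish. So $z$ and $c$ have the same Gaussian sums for all $\alpha$, and $z$ is a deep hole.
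\end{proof}

\subsection{Bounding inhomogeneous Gaussian lattice sums: Small $\alpha$}\label{sec:small}

\begin{theorem}\label{thm:small}
\textup{(a)} If $t\le t_*$ and $z$ is not a deep hole, then $R(z,t)>1$.

\textup{(b)} If $t\le0.072$, then $R(z,t)^2\ge R(2z,t^2)$ for all $z$.
\end{theorem}

We need two numerical lemmas. Note that $t_*<0.1631$ and $t_*^2<0.0266$. Put $n_m=|K(m)|/756$, so that $(n_2,\dots,n_6)=(1,\frac{16}3,27,80,185)$. For $m\ge7$, formula \eqref{eq:Theta} and Deligne's bound $|\tau(m)|\le2m^3$ give $n_m\le m^5/36\le467\cdot2^{m-7}$.

\begin{lemma}\label{lem:weights}
Let $q\le0.0266$, $17q\le\varepsilon\le\infty$, and $k_m=n_mq^{m-2}(1+(m-2)/\varepsilon)$. Then $\sum_{m\ge2}k_md_m\ge0.02d$. If $q\le0.0052$ and $\varepsilon\ge27q$, the sum is at least $0.85\,\hat d/262$.
\end{lemma}

\begin{proof}
Let $T=2420\sum_{m\ge7}2^{m-7}k_m$. Theorem~\ref{thm:fourier} bounds the sum from below by
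\[
\bigl(1-\tfrac32k_3-2k_5-62k_6-T\bigr)d+(k_3-3k_4-3k_5)g .
\]
The coefficient of $g$ is positive, because $(k_4+k_5)/k_3\le\frac{81}8q+45q^2<\frac13$. If $\varepsilon\ge\beta q$, then
\[
k_m\le n_mq^{m-3}\Bigl(q+\frac{m-2}\beta\Bigr),\qquad T\le\frac{2420\cdot467\,q^4(q+5/\beta)}{1-4.8q}.
\]
These bounds increase with $q$. At the two endpoints they are at most
\[
\begin{array}{cc|ccccc}
q&\beta&k_3&k_4&k_5&k_6&T\\\hline
0.0266&17&0.456&0.104&0.0115&0.00092&0.209\\
0.0052&27&0.226&0.0112&0.0003&0.00001&0.0002
\end{array}
\]
The first row shows that the coefficient of $d$ exceeds $0.02$. By the second row, the two coefficients add up to more than $0.85$, and both $d$ and $g$ are at least $\hat d/262$.
\end{proof}

\begin{lemma}\label{lem:eps}
Let $\varepsilon=2-\gamma$. If $t\le t_*$, then $\varepsilon\ge17q$. If $t\le0.072$, then $\varepsilon\ge27q$ and $4\kappa\varepsilon\ge333$.
\end{lemma}

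\begin{proof}
For $t\le t_*$ the series in Appendix~\ref{app} give
\[
1+6q\le A\le1+6.005q,\qquad C^3\ge27q(1+3q),\qquad A_2+3A\le4-6t+18q.
\]
Therefore
\begin{align*}
\varepsilon&=2-\frac83A^2+\frac{8A^3}{3(A_2+3A)}+\frac{4C^3}{3A}\\
&\ge2-\tfrac83(1+6.005q)^2+\tfrac23(1+18q+108q^2)\\
&\qquad+(t-3q)(1+18q)+36q(1-3.005q)\\
&\ge q\,\bigl(t^{-1}+12.97+18t-187t^2\bigr).
\end{align*}
The last factor decreases on $(0,0.1631]$. It exceeds $17$ at $0.1631$ and $27$ at $0.072$.

For $t\le0.072$ the same series give $A_2+3A\ge3.65$, $C^3\le1.02\cdot27q$, and $A_1-A_2\le12.07t$. By monotonicity $\xi_1\le1.392$, so $\xi_1w_1\le1/3$. Thus $4\kappa\ge0.889/t^3$, and $4\kappa\varepsilon\ge27\cdot0.889/0.072>333$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $D=u(z,q)-u(c,q)=756\sum n_mq^md_m$. Lemma~\ref{lem:weights} with $\varepsilon=\infty$ shows that $D\ge0$ for all $z$ and all $q\le0.0266$. So for $t\le t_*$ we have $R_0\ge1$ and $R_3\ge1$.

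Since $c$ minimizes $u(\cdot,q)$ and $\dot u$ is a negative multiple of the Laplacian of $u$, we have $\dot u(c,q)\le0$. Hence $\dot R_0\ge\dot D/u(c,q)$. With $\varepsilon=2-\gamma$ this gives
\[
\dot R_0-\gamma(R_0-1)\ge\frac{\dot D-\gamma D}{u(c,q)}=\frac{756q^2\varepsilon}{u(c,q)}\sum k_md_m .
\]
The right-hand side is nonnegative by the two lemmas. Since $R_0^2-1\le2R_0(R_0-1)$, Theorem~\ref{thm:doubling}(a) yields
\begin{equation}\label{eq:lower}
R(z,t)-1\ge2\kappa\varepsilon\,\frac{756q^2}{u(c,q)}\sum k_md_m .
\end{equation}
This is positive when $d>0$, which proves (a).

For $t\le0.072$, inequality \eqref{eq:lower} and the two lemmas give
\[
R(z,t)^2-1\ge2\bigl(R(z,t)-1\bigr)\ge\frac{333\cdot0.85}{262}\cdot\frac{756q^2\hat d}{u(c,q)}\ge1.08\,\frac{756q^2\hat d}{u(c,q)} .
\]
On the other hand, apply the upper bounds of Theorem~\ref{thm:fourier} at $2z$. They show that $R(2z,q)-1$ is at most $756q^2\hat d/u(c,q)$ times
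\[
1+12.8q+24.3q^2+2000q^3+2420\Bigl(185q^4+\frac{467q^5}{1-4q}\Bigr)<1.07 .\qedhere
\]
\end{proof}

\subsection{Bounding inhomogeneous Gaussian lattice sums: Large $\alpha$}\label{sec:large}

\begin{theorem}\label{thm:large}
For $\alpha\ge5$ every cold spot of $K$ is a deep hole.
\end{theorem}

As in \cite{BMVZ}, we cover space by balls around lattice points and around deep holes. The theorem follows at once from the next three lemmas. Coverings with two radii inherited from the Leech lattice, as in the first lemma, appear in Niemann's work \cite{Nie}.

\begin{lemma}
Every point is within $\sqrt2$ of $K$ or within $\sqrt{2/3}$ of a deep hole.
\end{lemma}

\begin{proof}
The quadratic space $K^*/K\cong\mathbb F_3^6$ has even dimension, so it is isometric to its negative. Gluing $K\perp K$ along such an isometry gives an even unimodular lattice. Nonzero classes of minimal squared length $4/3$, $2$, $8/3$ are paired with classes of minimal squared length $8/3$, $2$, $4/3$. So there are no roots, and this is the Leech lattice, whose covering radius is $\sqrt2$ \cite[Chapters 12 and 23]{SPLAG}.

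Given $z$, there is thus a Leech vector $(x,y)$ with $\|x-z\|^2+\|y\|^2\le2$. If $y=0$, then $x\in K$. If $\|y\|^2=4/3$, then $x$ is a deep hole. If $\|y\|^2=2$, then $z=x$ has distance $\sqrt2$ from $K$.
\end{proof}

\begin{lemma}
If $\alpha\ge5$ and $0<\|z-c\|^2\le2/3$, then $p(f_\alpha,K,z)>p(f_\alpha,K,c)$.
\end{lemma}

\begin{proof}
Write $z=c+\rho y$ with $\|y\|=1$. Choose $x$ uniformly from a shell of radius $r$ around $c$, and let $X=\sqrt{12}\,(x-c)\cdot y/r$. The shell is a $3$-design, so the first three moments of $X$ are $0,1,0$. It suffices to show for each shell that
\[
\E\exp\bigl(\alpha(2\rho rX/\sqrt{12}-\rho^2)\bigr)>1.
\]
By Jensen's inequality we may take $\alpha=5$. With $\lambda=10\rho r/\sqrt{12}$, the claim becomes $\log\E e^{\lambda X}>5\rho^2$.

The cubic Hermite interpolant of $e^{\lambda X}$ at $\pm1$ is a minorant, so $\E e^{\lambda X}\ge\cosh\lambda$; compare \cite[Section 2.2]{BMVZ}. The function $\lambda^{-2}\log\cosh\lambda$ is decreasing. All shells but the first have $r^2\ge14/3$, and for them the claim follows from $\log\cosh5>10/3$.

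For the first shell, $5\rho^2=\frac9{40}\lambda^2$ and $\frac9{40}\lambda\le\sqrt3/2$. The same bound settles $\lambda\le3.5$, because $\log\cosh3.5>2.8>\frac9{40}\cdot3.5^2$.

For $\lambda>3.5$ we use that the first shell consists of three $6$-dimensional $4$-designs, permuted by $\omega$ (Appendix~\ref{app}). The projections $y_k$ of $y$ to their spans satisfy $\frac13\sum\|y_k\|^2=\frac12$. Hence $\E X^4=144\cdot\frac3{48}\cdot\frac13\sum\|y_k\|^4\ge\frac94$. The polynomial
\[
Q(X)=(X+\tfrac72)(X+1)^2(X-\tfrac56)
\]
therefore has $\E Q\ge11/4$. It is nonpositive on $[-\sqrt{12},\frac56]$ and log-concave on $(\frac56,\infty)$. Its logarithmic derivative at $\frac54$ is $\lambda_0=3.499\ldots$, and $Q(\frac54)<10.02$. So $Q(X)\le10.02\,e^{\lambda_0(X-5/4)}$, which gives $\log\E e^{\lambda_0X}>0.88\lambda_0$. By Jensen's inequality, $\log\E e^{\lambda X}>0.88\lambda>\frac9{40}\lambda^2$.
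\end{proof}

\begin{lemma}
If $\alpha\ge5$ and $z$ is a critical point within $\sqrt2$ of $K$, then $p(f_\alpha,K,z)>p(f_\alpha,K,c)$.
\end{lemma}

\begin{proof}
Assume that $0$ is a lattice point nearest to $z$, so $v\cdot z\le N(v)$ for all $v\in K$. Put $W_v=e^{2\alpha(v\cdot z-N(v))}$ and $M=\sum_vW_v$. Then $p(f_\alpha,K,z)=Me^{-\alpha\|z\|^2}$. We claim that this is at least $2.94e^{-2\alpha}$, and we may assume $M\le3$.

Criticality gives $\|z\|^2M=\sum W_v\,v\cdot z\le\sum W_vN(v)$. Writing $M_m$ for the sum of $W_v$ over $K(m)$, we get
\[
(3-\|z\|^2)M\ge3+M_2-M_4-\sum_{m\ge5}(m-3)M_m .
\]
A vector $v$ of norm $4$ is the sum of ten ordered pairs $v',v''$ of minimal vectors, each with $W_{v'}W_{v''}=W_v$. So $M_4\le M_2^2/10\le M_2$. For $N(v)\ge5$, the splitting \eqref{eq:split} has $W_v\le e^{-\alpha(N(v)-4)}W_{v'}W_{v''}$. So the last sum is at most $2e^{-5}(M-1)^2<0.06$. The claim follows, since $e^{-\alpha s}/(3-s)$ decreases on $[0,2]$.

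By \eqref{eq:hole} we have $p(f_\alpha,K,c)\le82e^{-8\alpha/3}$, and $2.94e^{10/3}>82$.
\end{proof}

\subsection{Combining the bounds: End of the proof of Theorem~\ref{thm:K12}}

All deep holes give the same value \eqref{eq:hole}. So Theorem~\ref{thm:large} settles $\alpha\ge5$, and Theorem~\ref{thm:small}(a) settles $t\le t_*$.

In the remaining range, $t\ge t_*$ and $t^2\le e^{-4\pi^2/15}<0.072$. Theorem~\ref{thm:small}(b), applied at $t^2$, gives $R(z,t^2)^2\ge R(2z,t^4)$. Theorem~\ref{thm:doubling}(b) then gives $R(z,t)\ge R(z,t^2)^2$. By Theorem~\ref{thm:small}(a), this exceeds $1$ unless $z$ is a deep hole. \qed

\section{Stable cold spots need not be universal: Proof of Theorem~\ref{thm:18}}\label{sec:18}

Let
\[
L=\{(x_1,x_2,x_3)\in(E_6^*)^3: x_1\equiv x_2\equiv x_3\bmod E_6\}.
\]
To find its deep holes, put $\Phi(y)=\sum_{\Gamma\in E_6^*/E_6}\dist(y,\Gamma)^2$ for $y\in\R^6$. This function is invariant under the affine Weyl group. In Bourbaki's numbering of the fundamental weights, the fundamental simplex has vertices $0$, $\varpi_1$, $\varpi_6$, $\varpi_2/2$, $\varpi_3/2$, $\varpi_5/2$, $\varpi_4/3$. We have
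\[
\Phi(y)\le\|y\|^2+\|y-\varpi_1\|^2+\|y-\varpi_6\|^2 .
\]
The right-hand side is strictly convex, with values $\frac83,\frac83,\frac83,\frac{13}6,\frac{13}6,\frac{13}6,2$ at the vertices. So $\Phi\le8/3$, with equality exactly on $E_6^*$.

Averaging over the three cosets of $E_6^3$ in $L$ gives $\dist(z,L)^2\le\frac13\sum\Phi(z_i)\le\frac83$. Equality throughout holds exactly when $z_1,z_2,z_3$ lie in the three different classes of $E_6^*/E_6$. These points are the deep holes. They are equivalent under translations by $E_6^3$ and permutations of the factors, which is (H1).

For a deep hole $c$, the set $L-c$ is invariant under $W(E_6)^3$ and under the cyclic shift of the factors. The group they generate fixes no nonzero vector, and its only invariant quadratic forms are the multiples of $\|x\|^2$. This gives (H2).

Finally, $L^*=\{x\in(E_6^*)^3:x_1+x_2+x_3\in E_6\}$. Its vectors outside $E_6^3$ have squared length at least $8/3$, so its shortest vectors are the $216$ roots. Each root has integral inner product with $c$. By Poisson summation, the quotient of $p(f_\alpha,L,c)$ by the mean value of $p(f_\alpha,L,\cdot)$ is
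\[
1+216e^{-2\pi^2/\alpha}+O\bigl(e^{-8\pi^2/(3\alpha)}\bigr)\qquad(\alpha\to0).
\]
So no deep hole is a cold spot for small $\alpha$. A universal cold spot would have to be a deep hole, hence there is none. \qed

\section{Stable cold spots of arbitrary lattices: Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

We abbreviate $p(z)=p(f_\alpha,L,z)$. The theorem rests on the following local statement.

\begin{lemma}\label{lem:local}
There is $\rho>0$ such that the following holds for every deep hole $c$ and all large $\alpha$. If $c$ is balanced, it is the only minimizer of $p$ on the closed ball $B(c,\rho)$. Otherwise
\[
\min_{B(c,\rho)}p=p(c)-(\delta_c+\epsilon(\alpha))e^{-\alpha s_c},
\]
where $\epsilon(\alpha)\to0$ and $\liminf\alpha\epsilon(\alpha)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
There are finitely many deep holes modulo $L$. Outside the balls $B(c,\rho)$, the distance to $L$ is at most some $\mu'<\mu$. There $p\ge e^{-\alpha\mu'^2}$, whereas $p(c)=O(e^{-\alpha\mu^2})$. So for large $\alpha$ all cold spots lie in these balls. The same holds for every smaller radius, so a stable cold spot is a deep hole. By the lemma it is balanced.

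Let $c$ be balanced and let $c'$ be any deep hole. If their profiles differ, first at $s$, then the lemma gives
\[
p(c)-\min_{B(c',\rho)}p=\bigl(\pi_c(s)-\pi_{c'}(s)+o(1)\bigr)e^{-\alpha s}.
\]
If the profiles agree and $c'$ is balanced, this difference is zero. If they agree on their common domain and $c'$ is not balanced, it equals $(\epsilon(\alpha)+O(e^{-\nu\alpha}))e^{-\alpha s_{c'}}$ for some $\nu>0$, which is eventually positive. The theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $X=L(c,\mu)-c$. If some $y\ne0$ had $x\cdot y\le0$ for all $x\in X$, then moving $c$ in the direction $y$ would increase its distance from $L$. So we can choose $\rho>0$, the same for all deep holes, with $\max_{x\in X}x\cdot y\ge\rho\|y\|$ for all $y$. Put
\[
F_\alpha(y)=e^{\alpha\mu^2}p\Bigl(c+\frac y{2\alpha}\Bigr)=e^{-\|y\|^2/(4\alpha)}\sum_{x\in L-c}e^{-\alpha(\|x\|^2-\mu^2)}e^{x\cdot y}.
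\]
For $\|y\|\le2\alpha\rho$ we have $F_\alpha(y)\ge e^{\rho\|y\|/2}$, while $F_\alpha(0)\to|X|$. So the minimizers in this region lie in a ball independent of $\alpha$. On any fixed ball, $F_\alpha$ converges with all derivatives to $F(y)=\sum_{x\in X}e^{x\cdot y}$, whose Hessian is positive definite. Hence $F_\alpha$ is uniformly convex there for large $\alpha$.

If $c$ is balanced, then $\nabla F_\alpha(0)=0$, and we are done. Otherwise let $r,b,M$ be as in the definition of the profile. Below, $\nu$ is a small positive constant.

If $r=\mu$, the minimizer $y_0$ of $F$ is nonzero. The claim follows from $\min F_\alpha\to F(y_0)$ together with
\[
\min F_\alpha\le e^{-\|y_0\|^2/(4\alpha)}F(y_0)+O(e^{-\nu\alpha}),\qquad F_\alpha(0)=|X|+O(e^{-\nu\alpha}).
\]

If $r>\mu$, put $\beta=e^{-\alpha(r^2-\mu^2)}$. At $0$, the gradient of $F_\alpha$ is $\beta(b+O(e^{-\nu\alpha}))$ and the Hessian is $M-\frac{|X|}{2\alpha}I+O(e^{-\nu\alpha})$. So the minimizer is $O(\beta)$, and Taylor's formula gives
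\[
F_\alpha(0)-\min F_\alpha=\frac{\beta^2}2\Bigl(b^{\sf T}M^{-1}b+\frac{|X|}{2\alpha}\|M^{-1}b\|^2+O(\alpha^{-2})\Bigr).\qedhere
\]
\end{proof}

\section{The Leech lattice}\label{sec:Leech}

By Lemma~\ref{lem:local}, cold spots tend to deep holes which minimize
\[
\pi_c(\mu^2)=\min_y\sum_{x\in X}e^{x\cdot y}.
\]
For the Leech lattice, $X$ is an orthogonal union of extended Dynkin diagrams of total rank $24$ \cite[Chapter 23]{SPLAG}. Each component satisfies a single linear relation $\sum m_ix_i=0$, where the $m_i$ are its marks. Put $h=\sum m_i$. By the weighted inequality of arithmetic and geometric means, the component contributes exactly $h\prod m_i^{-m_i/h}$ to the minimum.

This contribution is $k+1$ for $A_k$, and $(k-1)2^{2/(k-1)}>k+0.38$ for $D_k$. For $E_6$, $E_7$, $E_8$ it is $6.447\ldots$, $7.279\ldots$, $8.107\ldots$. So type $E_8^3$ gives less than $24.33$. Each of the other $22$ types has a component $A_k$, $D_k$, or $E_6$, and gives more than $24.38$. This proves Theorem~\ref{thm:Leech}.

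In \cite[Section 5]{BMVZ} the limit is said to have type $A_{24}$. That argument compares the values at the holes themselves, but a displacement of order $1/\alpha$ can lower the value by a constant factor. The conclusion \cite[Theorem 1.4]{BMVZ} that the Leech lattice has no stable cold spots remains true, since holes of type $E_8^3$ are not balanced.

\appendix
\section{Cubic theta functions and the Coxeter--Todd lattice}\label{app}

\subsection{Cubic theta functions}

For the following facts see \cite{BBG,Coo}. The cubic theta functions are
\begin{align*}
A(q)&=\sum_{x\in\Eis}q^{|x|^2}=1+6q+6q^3+6q^4+12q^7+\cdots,\\
B(q)&=\prod_{m\ge1}\frac{(1-q^m)^3}{1-q^{3m}}=1-3q+6q^3-3q^4+\cdots,\\
C(q)&=3q^{1/3}\prod_{m\ge1}\frac{(1-q^{3m})^3}{1-q^m}=3q^{1/3}(1+q+2q^2+2q^4+\cdots).
\end{align*}
They satisfy
\begin{equation}\label{eq:cubicid}
A^3=B^3+C^3,\qquad A(q^{1/3})=A(q)+2C(q),\qquad B(q^{1/3})=A(q)-C(q).
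\end{equation}
Up to a common factor, Poisson summation preserves $A$ and interchanges $B$ and $C$. In particular $B=C$ at $q=e^{-2\pi/\sqrt3}$. The function $\sigma=C^3/A^3$ satisfies $q\,d\sigma/dq=A^2\sigma(1-\sigma)$. The parametrization in \cite{AAW} gives
\begin{equation}\label{eq:level6}
\begin{aligned}
A(t)+A(t^2)&=2B(t^2)^2/B(t),&\quad 2A(t^2)-A(t)&=B(t)^2/B(t^2),\\
A(t)-A(t^2)&=2C(t^2)^2/C(t),& A(t)+2A(t^2)&=C(t)^2/C(t^2).
\end{aligned}
\end{equation}
The newform of weight $6$ and level $3$ is
\[
\Delta=B^3C^3/27=\sum_{m\ge1}\tau(m)q^m=q-6q^2+9q^3+4q^4+6q^5-\cdots.
\]

\subsection{The Coxeter--Todd lattice}

We follow \cite{CS} and \cite[Chapter 4, \S9]{SPLAG}. The lattice $K$ is unimodular over $\Eis$ with minimal norm $2$, and $K^*=\theta^{-1}K$. It has three isometric models, where $x\in\Eis^6$ and $m\in\Eis$:
\begin{align*}
\Lambda^{(2)}&=\{x/\sqrt2: x\bmod2\text{ lies in the hexacode}\},\\
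\Lambda^{(3)}&=\{x/\theta: \text{all }x_i\equiv m\bmod\theta,\ \textstyle\sum x_i\equiv0\bmod3\},\\
\Lambda^{(4)}&=\{x/2: \text{all }x_i\equiv m\bmod2,\ \textstyle\sum x_i\equiv2\omega m\bmod4\}.
\end{align*}
With $\sigma_5$ the usual divisor sum, its theta series is
\begin{equation}\label{eq:Theta}
\Theta(q)=A^6-36\Delta=1+\frac{252}{13}\sum_{m\ge1}\bigl(\sigma_5(m)-27\sigma_5(m/3)-\tau(m)\bigr)q^m .
\end{equation}

The group $G$ is transitive on each of $K(2)$, $K(3)$, $K(4)$. There are $1$, $378$, $2016$, $1701$ classes of types $0,2,3,4$ in $K/2K$. If $N(v)\ge5$ and $v_0$ is shortest in $v+2K$, then the nonzero lattice vectors $v',v''=(v\pm v_0)/2$ satisfy
\begin{equation}\label{eq:split}
v=v'+v'',\qquad N(v')+N(v'')\le(N(v)+4)/2 .
\end{equation}

Every class of $K/\theta K$ has minimal norm at most $4$. Dividing the $252$ classes of minimal norm $4$ by $\theta$ gives the deep holes, and $\mu^2=8/3$. The formula for $\Pi_1\Theta$ in \eqref{eq:dissect} and Poisson summation give
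\begin{equation}\label{eq:hole}
\begin{gathered}
p(f_\alpha,K,c)=A(e^{-2\alpha})^2C(e^{-2\alpha})^4,\\
u(c,t)=A(t)^2B(t)^4=1-54t^2+144t^3+729t^4+\cdots.
\end{gathered}
\end{equation}

All shells around a deep hole are spherical $3$-designs \cite[Table 2]{BMVZ}. In $\Lambda^{(4)}$, the first shell around $c=-2e_1/\theta$ consists of the $81$ points $c+\theta^{-1}(S\cup\omega S\cup\bar\omega S)$. Here $S$ is formed by $2e_1$, the vectors $-e_1\pm\theta e_j$ with $j\ge2$, and the vectors $\frac12(1,\pm\theta,\dots,\pm\theta)$ with an odd number of minus signs. These are the $27$ vertices of a Schl\"afli polytope in $\R\oplus(i\R)^5$, which form a spherical $4$-design \cite{DGS}.

\end{document}
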